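\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Logarithmic screening and the universal jump\\ in the confined vortex gas of the dipolar XY-model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the topological charge model of the planar dipolar XY magnet, in which opposite vortices are bound by a linear potential. Approximate theories predict that small pairs screen this potential to a logarithm. We prove screening at every positive temperature for the model on a lattice, with no assumption of low density or weak fields. We then prove that there is a single temperature $0<T_c<\infty$ at which the logarithm disappears, and that it does so discontinuously. At large distances the screened potential is at least $[4T-o(1)]\ln r$ below $T_c$, and it is $o(\ln r)$ above $T_c$. The constant $4$ is that of Nelson and Kosterlitz, and is twice the value previously used for this model. The results hold for all pair potentials whose Fourier transform lies between multiples of $k^{-2}$ and $k^{-2-\sigma}$, $\sigma<2$. The proof needs neither a finite-range dual model nor a Gaussian scaling limit.
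\end{abstract}
\maketitle

\section{Introduction}

In a planar system with short-range forces, a vortex and an antivortex attract each other logarithmically. Thermally excited pairs weaken the attraction, and at the Berezinskii-Kosterlitz-Thouless (BKT) transition they remove it \cite{B,KT}. The signature of this mechanism is the universal jump \cite{NK}: the coefficient of the screened logarithm cannot fall below $4T$ without falling to zero.

Dipole-dipole forces are argued to add a string tension $K_0$ to the vortex interaction, and Maier and Schwabl inferred a transition of a new type \cite{MS}. Vasiliev, Tarkhov, Menshikov, Fedichev and Fischer \cite{V}, building on Ref.~\cite{FM}, reached the opposite conclusion. They fitted the energy of the vortices by the pair potential
\begin{equation}
u(x)=2\pi\ln(1+\alpha|x|)+K_0|x| \label{u}
\end{equation}
and treated small pairs as independent dipoles of susceptibility $\chi$. This gives the screened potential $(2\pi\chi)^{-1}\ln r$, to which they applied the criterion $T_c=1/4\pi\chi$. Radzihovsky and Toner \cite{RT} obtained the same screening for general power laws, from dielectric theory and from a renormalization group expansion in the fugacity. As Ref.~\cite{V} points out, however, the size of the pairs is comparable to their spacing at the predicted transition. There is then no small parameter.

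The rigorous results known to us concern potentials that are logarithmic from the start. Fr\"ohlich and Spencer established the bound phase \cite{FS}, and Falco constructed the critical line at small fugacity \cite{Falco}. For the dual height models, Lammers proved a jump by a universal but unidentified amount in the nearest-neighbor case \cite{Lammers}. A recent preprint \cite{OAI} obtains the sharp constant, together with Gaussian limits and equality at the threshold, for heights coupled uniformly over a finite square-symmetric set of bonds. The heights dual to Eq.~\eqref{u} are outside this class. Their stiffness is $|k|^3$, their couplings have infinite range and both signs, and the whole $k^2$ term has to be generated by the vortices.

Here we prove screening, the existence of the transition, and the Nelson-Kosterlitz bound for confining potentials. Our tool is the two-replica method of Ginibre \cite{Gin}, in the form given to it for lattice Gaussians by Regev and Stephens-Davidowitz \cite{RSD}. The new step is to control a periodic ratio of test-charge partition functions by a temperature derivative. All results concern the charge model. We take from Ref.~\cite{V}, and do not prove, its relation to the spin Hamiltonian.

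\section{Vortex free energy and the screened potential}

We place integer charges $q_x$ of total charge zero in a box $\Lambda\subset\Z^2$, with the core size as lattice spacing. Their energy is
\begin{equation}
-\frac12\sum_{x,y}q_xq_yu(x-y)=\frac12\,qVq .
\end{equation}
Here $aVb=\int_kV(k)\hat a^*\hat b$ and $u(x)=\int_kV(k)(1-\cos k\cdot x)$, where $\int_k$ is the integral over $[-\pi,\pi]^2$ with measure $d^2k/(2\pi)^2$. We assume only that $V$ is even and that
\begin{equation}
c_1|k|^{-2}\le V(k)\le c_2|k|^{-2-\sigma},\qquad 0\le\sigma<2, \label{hyp}
\end{equation}
with $c_1,c_2>0$.

The potential \eqref{u} satisfies this with $\sigma=1$. Indeed, $\ln(1+\alpha r)=\int_0^\infty(1-e^{-sr})e^{-s/\alpha}ds/s$, so $V$ is the sum over reciprocal lattice translates of
\begin{equation}
\frac{2\pi K_0}{|k|^3}+4\pi^2\int_0^\infty\frac{e^{-s/\alpha}\,ds}{(s^2+k^2)^{3/2}} . \label{Vk}
\end{equation}
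The power laws $|x|^\sigma$, $0<\sigma<2$, of Ref.~\cite{RT} are also covered. So is any core energy $E_c\sum_xq_x^2$ with $E_c\ge0$, which adds $2E_c$ to $V$.

Let $b$ be a neutral distribution of real test charges. (All distributions below have finite support.) Inserting it costs the free energy $TF(b)$, where
\begin{equation}
f(b)=e^{-F(b)}=\lim_{\Lambda\uparrow\Z^2}\frac{\sum_qe^{-(q+b)V(q+b)/2T}}{\sum_qe^{-qVq/2T}} . \label{f}
\end{equation}
Linear response defines a norm and the screened potential $\Phi$:
\begin{equation}
\|b\|^2=\partial_t^2F(tb)\big|_{t=0}=\frac1T\int_k\Phi(k)|\hat b|^2 . \label{norm}
\end{equation}
The existence of the limit and of $\Phi$ is shown below. In real space we put $U(x)=\int_k\Phi(k)(1-\cos k\cdot x)$. We write $\bar U(r)$ for the mean of $U(x-y)$ over all $x,y$ in an $r\times r$ square.

We shall prove three statements for every $V$ obeying Eq.~\eqref{hyp}.

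(i) \emph{Screening.} For every $T>0$ there is $\chi_0(T)>0$, given in Eq.~\eqref{S}, such that
\begin{equation}
\Phi(k)\le\frac1{V(k)^{-1}+\chi_0\hat k^2},\qquad \hat k^2=\sum_i(2-2\cos k_i). \label{screen}
\end{equation}
For test charges $\pm t$ of any magnitude, with $\delta_x$ a unit charge at $x\neq0$,
\begin{equation}
TF(t\delta_0-t\delta_x)\le t^2U(x)\le t^2\Big[\frac{\ln|x|}{2\pi\chi_0}+{\rm const}\Big]. \label{nonlin}
\end{equation}

(ii) \emph{Universal jump.} There is a temperature $0<T_c<\infty$ such that
\begin{align}
\liminf_{r\to\infty}\ \bar U(r)/\ln r&\ge4T &&(T<T_c), \label{below}\\
\lim_{r\to\infty}\ \bar U(r)/\ln r&=0 &&(T>T_c). \label{above}
\end{align}

(iii) \emph{Location.} $T_c$ does not decrease when $V$ increases. Moreover $T_c\le T$ whenever $8\pi T\chi_0(T)>1$.

\section{Plasma analogy without the weak-field approximation}

Put $W=V/T$. Poisson summation turns Eq.~\eqref{f} into
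\begin{equation}
f(b)=\av{e^{i\phi(b)}},\qquad \phi(b)=\sum_x\phi_xb_x . \label{dual}
\end{equation}
In a finite box the heights $\phi_x\in2\pi\Z$, with $\phi_0=0$, have weight $\exp(-\phi W^{-1}\phi/2)$. Here $W^{-1}$ is the form dual to $W$ on neutral distributions in $\Lambda$. In particular $\|b\|^2=\av{\phi(b)^2}$.

We use two known consequences of the replica method, rederived in Appendix \ref{replica}. First, $f$ increases with $\Lambda$ and $T$ and decreases with $V$, while $\|b\|$ does the opposite. The limit in Eq.~\eqref{f} therefore exists and is invariant under the translations $\tau_x$. Second, for neutral $a$,
\begin{align}
|\partial_aF(m)|&\le\sqrt{2F(m)}\,\|a\|,\nonumber\\
\sqrt{2F(m+a)}&\le\sqrt{2F(m)}+\|a\| , \label{lip}
\end{align}
where $\partial_a$ is the derivative in the direction $a$.

The function $f$ is even and obeys $0<f\le1$. It is also \emph{periodic}: adding a neutral integer configuration to $b$ only relabels $q$. We extend $f$ to distributions of integer total charge by requiring periodicity under all integer configurations. Distributions that differ by such a configuration will be identified.

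To prove (i), let $P(q)$ be the Gibbs probability in $\Lambda$. For a neutral integer configuration $d$, define
\[
Y_d=\frac{P(q-d)-P(q+d)}{2P(q)}=e^{-dWd/2}\sinh(dWq).
\]
Shifting the summation variable gives $\av{e^{dWq}}=e^{dWd/2}$ and
\begin{equation}
\av{(aWq)Y_d}=aWd,\qquad \av{Y_dY_{d'}}=\sinh(dWd'). \label{Y}
\end{equation}

Let $\ep=\ep_{x,i}=\delta_{x+\hat\imath}-\delta_x$ run over the elementary dipoles on the bonds, and put $M_{\ep\ep'}=\ep W\ep'$. The Fourier transform of $M$ is $O(|k|^{-\sigma})$. By the Hausdorff-Young inequality, $\sum_{\ep'}|M_{\ep\ep'}|^{2J+1}$ converges for every integer $J\ge1$ with $2J+1>2/(2-\sigma)$. Fix the least such $J$.

Choose $\lambda_1,\dots,\lambda_J$ to solve the Vandermonde system $\sum_j\lambda_jj=1$ and $\sum_j\lambda_jj^n=0$ for $n=3,5,\dots,2J-1$. Then
\[
h(M)=\sum_{j,l}\lambda_j\lambda_l\sinh(jlM)=M+O(|M|^{2J+1}),
\]
so that
\begin{equation}
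S(T)\equiv\frac1{T\chi_0(T)}=\max_\ep\sum_{\ep'}\big|h(M_{\ep\ep'})-M_{\ep\ep'}\big| \label{S}
\end{equation}
is finite. For the potential \eqref{u} we have $J=1$ and $h=\sinh$.

Given a real polarization $p(\ep)$, put $a_p=\sum_\ep p(\ep)\ep$ and $Y=\sum_{\ep,j}p(\ep)\lambda_jY_{j\ep}$. Equation \eqref{f} gives $\|a\|^2=aWa-\av{(aWq)^2}$. We expand $\av{(aWq-Y)^2}\ge0$, as in the Cram\'er-Rao inequality, and use Eq.~\eqref{Y}:
\begin{equation}
\|a\|^2\le(a-a_p)W(a-a_p)+S\sum_\ep p(\ep)^2 . \label{var}
\end{equation}
This bound is uniform in $\Lambda$. For $a=a_p$ it reads
\begin{equation}
\|a_p\|^2\le S\sum_\ep p(\ep)^2 . \label{flow}
\end{equation}

Thus $\|a_p\|^2$ is a bounded, translation-invariant form in $p$ that depends only on $a_p$. It therefore has the representation \eqref{norm}, with $\hat k^2\Phi$ bounded. Since $\hat k^2V$ is integrable, Eq.~\eqref{var} extends by density to polarizations with arbitrary bounded Fourier transforms. Minimizing it at each $k$ gives Eq.~\eqref{screen}. Finally, Eq.~\eqref{lip} at $m=0$ gives $F(b)\le\|b\|^2/2$, and Eq.~\eqref{nonlin} follows.

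The dielectric formula of Refs.~\cite{V,RT}, with the susceptibility \eqref{S}, is therefore an exact upper bound. The string tension vanishes at every $T>0$.

\section{The transition temperature}

Let $\kappa(T)=\liminf_r\bar U(r)/(T\ln r)$, which is nonincreasing in $T$. Our main task is the implication
\begin{equation}
\kappa(T_0)<4\ \Longrightarrow\ \bar U(r)=o(\ln r)\ \text{ at all }T_2>T_0 . \label{key}
\end{equation}
Assume $\kappa(T_0)<4$ and fix $T_0<T_1<T_2$. We use the interval $[T_0,T_1]$ to show that a smeared unit charge costs a bounded free energy on infinitely many length scales. We then use $[T_1,T_2]$ to show that these scales together screen completely.

Below, $C$ denotes constants that depend only on $V$ and the three temperatures. By monotonicity, Eq.~\eqref{flow} holds with $S=S(T_0)$ at all $T\ge T_0$.

\subsection{Two periodic functions}

For $b$ of integer total charge and for neutral $a$, consider
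\begin{equation}
R_b(m)=\frac{f(b-m)}{f(m)},\qquad R^a(m)=\partial_aF(m).
\end{equation}
Both are periodic in $m$. Appendix \ref{bond} proves the following \emph{bond estimate}. For either function $R$ there are weights $w(\ep)\ge0$, depending on $T$ but not on $m$, such that
\begin{equation}
|\partial_\ep R(m)|\le w(\ep)\Omega(m),\qquad \Omega=e^{2F+C\sqrt F}. \label{w1}
\end{equation}
With $|w|^2=\sum_\ep w(\ep)^2$ and $T_0\le T'<T''\le T_2$, they obey
\begin{equation}
\int_{T'}^{T''}|w|^2dT\le
\begin{cases}Cf_{T''}(b)&\text{for }R_b,\\ C\|a\|_{T'}^2&\text{for }R^a.\end{cases} \label{w2}
\end{equation}

\subsection{Choice of scales}

Let $B_Q$ be the unit charge spread uniformly over a square $Q$ of side $r$, and put $I(r)=T^{-1}\int_{|k|>1/r}\Phi$. With the origin in $Q$ we have $|1-\hat B_Q|\le C|k|r$ and $\int_k|\hat B_Q|^2=r^{-2}$. Since $\Phi\le C/k^2$, it follows that
\begin{equation}
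\frac{\bar U(r)}T=\frac1T\int_k\Phi\,(1-|\hat B_Q|^2)=I(r)+O(1). \label{UI}
\end{equation}
For a subsquare $Q'\subset Q$ of side $\rho$, the same bounds apply separately in the regions $|k|<1/r$, $1/r<|k|<1/\rho$ and $|k|>1/\rho$. They give
\begin{equation}
\|B_Q-B_{Q'}\|\le\sqrt{I(r)-I(\rho)}+C. \label{BB}
\end{equation}

Choose $0<\eta<1$ with $\kappa(T_0)<4(1-\eta)$. At $T_0$ the sequence $I(2^N)-4(1-\eta)N\ln2$ is unbounded below, so it reaches a new minimum for infinitely many $N$. We call these scales $r=2^N$ \emph{good}. For a good scale, with $\rho_j=2^{-j}r$,
\begin{equation}
I(r)-I(\rho_j)\le4(1-\eta)\,j\ln2,\qquad 0\le j\le N. \label{good}
\end{equation}

\subsection{Free energy of a smeared vortex}

Let $Q\ni0$ have a good side $r$, and write $B=B_Q$. A site $x\in Q$ determines nested dyadic squares $Q=Q_0\supset Q_1\supset\dots\supset Q_N=\{x\}$. Let $\Gamma_x$ be the polygonal path, in the space of test charges, through the points $(B-B_{Q_j})/2$. It contracts \emph{half} a charge onto $x$, and runs from $0$ to $m_x=(B-\delta_x)/2$. Since $B-m_x=m_x+\delta_x$, periodicity gives
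\begin{equation}
R_B(0)=f(B),\qquad R_B(m_x)=1. \label{ends}
\end{equation}

We give each segment unit duration and call the step from $Q_j$ to $Q_{j+1}$ level $j$. Its velocity $(B_{Q_j}-B_{Q_{j+1}})/2$ moves charge between the quadrants of $Q_j$. It therefore equals $a_p$ for a polarization with
\begin{equation}
|p|\le C/\rho_j\ \text{ on at most }C\rho_j^2\text{ bonds}, \label{p}
\end{equation}
namely those of $Q_j$.

By Eqs.~\eqref{flow}, \eqref{BB} and \eqref{good}, every point of level $j$ has $\|m\|\le\sqrt{(1-\eta)j\ln2}+C$ at all $T\ge T_0$. Since $2F(m)\le\|m\|^2$,
\begin{equation}
\Omega(m)\le C\,2^{(1-\eta/2)j}\quad\text{on level }j. \label{Om}
\end{equation}

We now integrate Eq.~\eqref{w1} along $\Gamma_x$ and average over $x\in Q$. A given bond lies in $Q_j$ with probability at most $4^{-j}$, and $\sum_{\ep\subset Q}w(\ep)\le\sqrt2\,r|w|$. Hence
\begin{equation}
1-f(B)\le C\sum_j2^{(1-\eta/2)j}\,\frac{4^{-j}}{\rho_j}\,r|w|\le C|w| . \label{sum}
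\end{equation}
The series is $\sum_j2^{-\eta j/2}$. Its convergence is where the threshold $4$ enters.

Squaring and integrating over $[T_0,T_1]$, we obtain from Eq.~\eqref{w2} and monotonicity
\[
(T_1-T_0)[1-f_{T_1}(B)]^2\le Cf_{T_1}(B).
\]
This keeps $f_{T_1}(B)$ away from zero. Consequently
\begin{equation}
F(B_Q)\le C\quad\text{for all good }r\text{ and all }T\ge T_1. \label{cheap}
\end{equation}

\subsection{Complete screening}

From now on $T\in[T_1,T_2]$. For each good $r$ we fix one $x\in Q$ and build a loop $m_s$ that is closed up to integer configurations. It has three parts:
\begin{enumerate}
\item Follow $\Gamma_x$ from $0$ to $m_x$, which is identified with $B-m_x$. Then follow $B-\Gamma_x$ backwards to $B$.
\item Go straight from $B$ to its translate by $r$ in direction $1$. This segment counts as level $0$.
\item Return to $0$ along the translate of the first part, reversed.
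\end{enumerate}
There are at most five segments per level. All obey Eq.~\eqref{p}, and by Eqs.~\eqref{lip} and \eqref{cheap} all obey Eq.~\eqref{Om}. The integrated velocity is $\delta_{x+r\hat1}-\delta_x$. The loop thus carries one unit of charge over the distance $r$.

Let $p_s(z,i)$ be the polarization of the velocity on the bond $\ep_{z,i}$. We record the loop, as seen from each bond, by signed measures $\nu_i^r$:
\begin{equation}
\int G\,d\nu_i^r=\frac1r\sum_z\int ds\,p_s(z,i)\,G(\tau_{-z}m_s). \label{nu}
\end{equation}
The transported dipole moment fixes the total mass, and Eqs.~\eqref{p} and \eqref{Om} bound each level:
\begin{equation}
\int d\nu_i^r=\delta_{i1},\qquad \int_{\text{level }j}\Omega\,d|\nu_i^r|\le C2^{-\eta j/2}. \label{mass}
\end{equation}

Now probe the gas with $a=\sum_yg(y)\ep_{y,1}$, where $g=1/L$ on an $L\times L$ square and $g=0$ elsewhere. Take $R=R^a$ and write $\partial_{y,i}$ for the derivative along $\ep_{y,i}$. Then
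\begin{equation}
\|a\|^2=\sum_yg(y)\,\partial_{y,1}R(0), \label{probe}
\end{equation}
and Eqs.~\eqref{flow} and \eqref{w2} give $\int_{T_1}^{T_2}|w|^2dT\le C$.

By periodicity, $dR$ integrates to zero around every translate of the loop. Summing over translates with the weight $g$ gives
\[
\frac1r\sum_{y,z,i}g(y-z)\int ds\,p_s(z,i)\,\partial_{y,i}R(\tau_{y-z}m_s)=0 .
\]
Here $|z|\le Cr$, so $\sum_y|g(y-z)-g(y)|^2\le Cr/L$. Replacing $g(y-z)$ by $g(y)$ and using Eqs.~\eqref{w1}, \eqref{p} and \eqref{Om}, we find
\begin{equation}
\Big|\sum_{y,i}g(y)\int\partial_{y,i}R(\tau_ym)\,d\nu_i^r\Big|\le C\sqrt{\frac rL}\,|w| . \label{null}
\end{equation}

It remains to compare Eqs.~\eqref{probe} and \eqref{null}. Appendix \ref{scales} shows that their difference averages out over the good scales. Precisely, for every $\zeta>0$ there is a finite convex combination $\bar\nu$ of the $\nu^r$, independent of $a$, such that
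\begin{equation}
\Big|\delta_{i1}\partial_{y,1}R(0)-\int\partial_{y,i}R(\tau_ym)\,d\bar\nu_i\Big|\le\theta(T)\,w(\ep_{y,i}) \label{mix}
\end{equation}
for all $y$ and $i$, with $\int_{T_1}^{T_2}\theta^2dT\le\zeta^2$.

Let $\bar r$ be the largest scale in $\bar\nu$. We combine Eqs.~\eqref{probe}--\eqref{mix}, use $\sum g^2=1$, and integrate over $T$:
\[
(T_2-T_1)\,\|a\|^2_{T_2}\le C\big(\zeta+\sqrt{\bar r/L}\,\big).
\]
Letting $L\to\infty$ and then $\zeta\to0$ shows that $\|a\|_{T_2}\to0$.

The same argument applies in direction $2$. For $|k|\le2/L$ the two probes have $|\hat a|^2\ge k_i^2L^2/C$. Hence $I(L)-I(L/2)\to0$ at $T_2$, and so $I(r)=o(\ln r)$. With Eq.~\eqref{UI} this proves Eq.~\eqref{key}.

\subsection{The jump and its location}

Define $T_c=\sup\{T:\kappa(T)>0\}$. If $T<T_c$ and $\kappa(T)<4$, Eq.~\eqref{key} would contradict this definition, which proves Eq.~\eqref{below}. If $T>T_c$, we apply Eq.~\eqref{key} with $T_c<T_0<T$ and obtain Eq.~\eqref{above}.

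Appendix \ref{low} shows that $T_c>0$. Equation \eqref{screen} gives $\kappa\le S/2\pi$, so $S(T)<8\pi$ implies $T_c\le T$. Since $S(T)=O(T^{-2J-1})$ at large $T$, we conclude that $T_c<\infty$. Monotonicity in $V$ follows from that of $\|b\|$. This completes (ii) and (iii).

For the potential \eqref{u} the result is $T_c\le T_*$, where $T_*$ solves
\begin{equation}
\max_\ep\sum_{\ep'}\Big|\sinh\frac{\ep V\ep'}{T_*}-\frac{\ep V\ep'}{T_*}\Big|=8\pi .
\end{equation}
The dependence on the tension is also controlled. Let $t_*$ be the transition temperature for $u=|x|$. The second term in Eq.~\eqref{Vk} lies between $0$ and $4\pi^2\alpha/|k|^3$, so
\begin{equation}
t_*K_0\le T_c\le t_*(K_0+2\pi\alpha).
\end{equation}

Finally, whenever the bound phase has a macroscopic susceptibility, $\bar U\sim(2\pi\chi)^{-1}\ln r$, our results give
\begin{equation}
\chi_0(T)\le\chi(T)\le\frac1{8\pi T}\qquad(T<T_c).
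\end{equation}
The value $\chi=1/4\pi T$, at which Ref.~\cite{V} places the transition, is never approached in this phase.

\section{Conclusion}

A lattice gas of linearly confined vortices loses its string tension at any positive temperature. Below a single temperature $T_c$ its screened potential grows logarithmically, with a coefficient of at least $4T$. Above $T_c$ the coefficient vanishes. This proves the screening mechanism proposed in Refs.~\cite{FM,V,RT} and corrects the dissociation criterion of Ref.~\cite{V}. It also extends the Nelson-Kosterlitz bound from finite-range height models \cite{OAI} to the whole class \eqref{hyp}, with no assumption of square symmetry or smoothness of $V$.

The restriction $\sigma<2$ is natural, because at $\sigma=2$ a single pair has infinite energy. For the corresponding height model, the integer-valued membrane, Cipriani, Dan and Hazra show that fluctuations of the unscreened size survive at what is low temperature in our convention \cite{CDH}.

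For confining potentials we have not shown that the coefficient tends to exactly $4T_c$ as $T\uparrow T_c$. Nor have we determined the behavior at $T_c$ itself, or the tail of the potential above it. Whether the dipolar spin Hamiltonian reduces to pair interactions on all scales is a separate question, so our results do not by themselves decide between Refs.~\cite{MS} and \cite{V} for the magnet.

\appendix

\section{Two-replica inequalities}\label{replica}

The doubling argument, the monotonicity and Eq.~\eqref{rsd} are those of Refs.~\cite{Gin,RSD}. A form of Eq.~\eqref{lip} also appears in Ref.~\cite{OAI}.

In a finite box take independent copies $\phi,\phi'$ and put $\phi_\pm=(\phi\pm\phi')/2$. The fields $\phi_\pm$ take values in $\pi\Z$. Their weight factorizes, and the only constraint is $\phi_+\equiv\phi_-$ modulo $2\pi$. Given this common class, they are therefore independent, identically distributed and even.

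Let $y_n$ be the conditional mean of $e^{i\phi_\pm(n)}$, which is real. Then $\av{y_{m+a}y_{m-a}}=f(m)f(a)$ and $\av{y_n^2}=f(n)$. The Cauchy-Schwarz inequality gives
\begin{equation}
F(m+a)+F(m-a)\le2F(m)+2F(a). \label{rsd}
\end{equation}
For small $a$ this says $\partial_a^2F(m)\le\|a\|^2$. Hence
\[
0\le F(m+ta)\le F(m)+t\,\partial_aF(m)+t^2\|a\|^2/2
\]
for all real $t$, which implies both parts of Eq.~\eqref{lip}.

For neutral $b$ and $\gamma$ define
\[
N_b(\gamma)^2=\av{\phi_+(\gamma)\sin\phi_+(b)\;\phi_-(\gamma)\sin\phi_-(b)} .
\]
This is the mean square of the conditional mean of $\phi_+(\gamma)\sin\phi_+(b)$. It is thus a nonnegative quadratic form in $\gamma$. By conditional independence, every function $G$ of $\phi_-$ obeys
\begin{equation}
|\av{\phi_+(\gamma)\sin\phi_+(b)\,G}|\le N_b(\gamma)\,\av{|G|^2}^{1/2}. \label{CS}
\end{equation}

If $t\phi(\gamma)^2$ is added to $\phi W^{-1}\phi$, then
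\begin{equation}
\partial_tf(b)=-\tfrac12{\rm Cov}[\phi(\gamma)^2,\cos\phi(b)]=2N_b(\gamma)^2 . \label{der}
\end{equation}
So $f$ decreases when $W$ increases. Expanding at small $b$ shows that $\|b\|$ then increases. This argument holds for any lattice of charges.

Restricting the charges to a subspace that contains $b$, such as that of a smaller box, is the limit of an infinite quadratic penalty. It therefore lowers $f$, and $f$ converges as $\Lambda\uparrow\Z^2$. Moreover $\av{e^{\phi(a)}}=e^{aWa/2}\av{\cos(aWq)}\le e^{aWa/2}$. The law of $\phi$ thus converges with all its moments, and Eqs.~\eqref{lip} and \eqref{CS} hold in the limit.

Let $\gamma_l$ be a $V$-orthonormal basis of the neutral distributions in $\Lambda$. Then $\phi W^{-1}\phi=T\sum_l\phi(\gamma_l)^2$, so $\partial_Tf(b)=2\sum_lN_b(\gamma_l)^2$. The $V$-Gram matrix of any set of translates of a fixed $\gamma$ has norm at most $\sup_kV|\hat\gamma|^2$. The sum of $N_b^2$ over these translates is at most this norm times the trace $\sum_lN_b(\gamma_l)^2$. Integrating over $T$ and applying Fatou's lemma, we obtain in infinite volume
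\begin{align}
\int_{T'}^{T''}\!dT\sum_xN_b(\tau_x\gamma)^2\le{}&\tfrac12\sup_k\big(V|\hat\gamma|^2\big)\nonumber\\
&\times\big[f_{T''}(b)-f_{T'}(b)\big]. \label{budget}
\end{align}

\section{Proof of the bond estimate}\label{bond}

By periodicity we may take $b$ and $m$ neutral. Put
\[
X_m=e^{-2i\phi_-(m)}/f(m)^2 .
\]
Since $\phi_+(b)+\phi_-(b-2m)=\phi(b-m)+\phi'(m)$, we have
\begin{align*}
&2i\av{\phi_+(\gamma)e^{i\phi_+(b)+i\phi_-(b-2m)}}\\
&\qquad=(\partial_\gamma f)(b-m)\,f(m)+f(b-m)\,(\partial_\gamma f)(m).
\end{align*}
The right side is $-f(m)^2\partial_\gamma R_b(m)$. Using the symmetry $\phi_+\to-\phi_+$, we arrive at the identity
\begin{equation}
\partial_\gamma R_b(m)=2\av{\phi_+(\gamma)\sin\phi_+(b)\,e^{i\phi_-(b)}X_m}. \label{wronski}
\end{equation}

For a Coulomb potential, Eqs.~\eqref{CS}, \eqref{budget} and \eqref{wronski} with $\gamma=\ep$ already give the estimate. For a confining potential $V|\hat\ep|^2$ is unbounded, so Eq.~\eqref{budget} controls only directions with no dipole moment. We use periodicity to trade $\ep$ for such directions.

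Fix an integer $\ell$ with $\ell^{2-\sigma}>16$. Let $\ep_n$, $n\ge1$, be the average of $\tau_z\ep$ over $z\in\{0,\dots,\ell^n-1\}^2$. By Eqs.~\eqref{flow} and \eqref{hyp},
\begin{equation}
\|\ep_n\|\le C\ell^{-n},\qquad \sup_kV|\hat\ep-\hat\ep_n|^2\le C\ell^{n\sigma}. \label{en}
\end{equation}
The second bound uses $|k|^{-\sigma}\min(1,k^2\ell^{2n})\le\ell^{n\sigma}$.

Define commuting operators on functions of $m$ by
\begin{align*}
P_nG(m)&=\int_0^1G(m+t\ep_n)\,dt,\\
P'_nG(m)&=\int_0^1G\big(m+t(\ep_n-\ep)\big)\,dt .
\end{align*}
Since $R(m+\ep_n)=R(m+\ep_n-\ep)$, we have $P_n\partial_{\ep_n}R=P_n'\partial_{\ep_n-\ep}R$. Equivalently,
\[
P_n\partial_\ep R=(P_n-P'_n)\,\partial_{\ep-\ep_n}R .
\]
Put $\Pi_n=\prod_{l\le n}(1-P_l)$, $\Pi_0=1$, and $A_n=(P_n-P_n')\Pi_{n-1}$. The telescoping identity $1=\sum_{n\le n_0}P_n\Pi_{n-1}+\Pi_{n_0}$ gives
\begin{equation}
\partial_\ep R=\sum_{n=1}^{n_0}A_n\partial_{\ep-\ep_n}R+\Pi_{n_0}\partial_\ep R . \label{tele}
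\end{equation}

In Eq.~\eqref{wronski} these operators act only on $X_m$. We have $\av{|X_m|^2}^{1/2}=e^{2F(m)}$, and Eq.~\eqref{lip} gives
\[
\av{|\partial_\gamma X_m|^2}^{1/2}\le Ce^{2F(m)}\big(1+\sqrt{F(m)}\big)\|\gamma\| .
\]
Every shift $\mu$ that occurs in $A_n$ or $\Pi_n$ has $\|\mu\|\le C$, uniformly in $n$. By Eq.~\eqref{lip}, the two expressions above are therefore at most $C\Omega(m)$ and $C\Omega(m)\|\gamma\|$ at $m+\mu$, for a suitable constant in $\Omega$.

We apply the derivative bound to the last factor $1-P_l$ in each product. Every other factor has total variation at most $2$. This yields
\begin{equation}
\av{|A_nX_m|^2}^{1/2}+\av{|\Pi_nX_m|^2}^{1/2}\le C(2/\ell)^n\,\Omega(m).
\end{equation}
In particular the remainder in Eq.~\eqref{tele} tends to zero.

For $\ep=\ep_{0,i}$, let $\Psi_i(m)$ be the sequence with components $(\ell/4)^nA_nX_m$. We use the norm $\|\Psi\|_*^2=\sum_n\av{|\Psi^{(n)}|^2}$. The $n$th component has size at most $C2^{-n}\Omega(m)$. Put
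\[
w(\ep)^2=C_0\sum_n(4/\ell)^{2n}N_b(\ep-\ep_n)^2,\qquad C_0\ge4 .
\]
Let $\omega$ be a signed measure with $\int\Omega\,d|\omega|<\infty$. Equations \eqref{tele}, \eqref{wronski} and \eqref{CS}, together with translation invariance, give
\begin{equation}
\Big|\int\partial_{y,i}R(\tau_ym)\,d\omega\Big|\le w(\ep_{y,i})\,\Big\|\int\Psi_i\,d\omega\Big\|_* . \label{vec}
\end{equation}
For a point mass and $C_0$ large enough, this argument gives Eq.~\eqref{w1}. Equation \eqref{w2} follows from Eqs.~\eqref{budget} and \eqref{en}, because $\sum_n(16\ell^{\sigma-2})^n$ converges.

For $R^a$, note that $R_{ta}=1+tR^a+O(t^2)$. Put $b=ta$ in Eqs.~\eqref{CS}, \eqref{budget} and \eqref{wronski} and keep the leading order in $t$, using Fatou's lemma in Eq.~\eqref{budget}. Then $\sin\phi_\pm(b)$ is replaced by $\phi_\pm(a)$, and $e^{i\phi_-(b)}$ by $1$. The increment of $f$ is replaced by $(\|a\|_{T'}^2-\|a\|_{T''}^2)/2$. The rest of the proof is unchanged.

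\section{Averaging over the good scales}\label{scales}

We first show that a fixed neutral distribution $\mu$ decouples from any $m$ at most positions. We have
\[
f(m+\tau_z\mu)-f(m)f(\mu)=f(\mu)\big[R_m(-\tau_z\mu)-R_m(0)\big].
\]
Write $\mu$ as a finite combination of elementary dipoles, and integrate Eq.~\eqref{w1} along the straight line from $0$ to $-\tau_z\mu$. The bracket is then bounded by $C_\mu$ times the sum of $w$ over a fixed finite set of bonds, translated by $z$. Since $f\le1$, Eq.~\eqref{w2} gives
\begin{equation}
\int_{T_1}^{T_2}dT\sum_z|f(\tau_{-z}m+\mu)-f(m)f(\mu)|^2\le C_\mu ,
\end{equation}
uniformly in $m$. With Eqs.~\eqref{nu} and \eqref{p} this becomes
\begin{equation}
\int dT\int_{\text{level }j}|f(m+\mu)-f(m)f(\mu)|^2\,d|\nu_i^r|\le\frac{C_\mu}{r\rho_j}. \label{fact}
\end{equation}

Let $\mathcal H$ be the Hilbert space of functions $G(T,\phi_-)$ with squared norm $\int_{T_1}^{T_2}\av{|G|^2}dT$. We claim that, as $r\to\infty$ through good scales,
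\begin{equation}
\int X_{m+\mu}\,d\nu_i^r(m)\to\delta_{i1}X_\mu\quad\text{weakly in }\mathcal H. \label{weak}
\end{equation}
Here $\mu$ is any of the shifts in Appendix \ref{bond}. By Eq.~\eqref{mass} the left side is bounded in norm, uniformly in $r$ and $\mu$. It therefore suffices to test it against bounded functions of $T$ times $e^{-2i\phi_-(\mu')}$, with $\mu'$ neutral, since these span a dense subspace. The overlap at fixed $T$ is
\[
\av{X_{m+\mu}\,e^{2i\phi_-(\mu')}}=\frac{f(m+\mu-\mu')^2}{f(m+\mu)^2}.
\]

On a fixed level $j$, both $f(m)$ and $f(m+\mu)$ are bounded below uniformly in $r$, by Eqs.~\eqref{Om} and \eqref{lip}. Apply Eq.~\eqref{fact} to $\mu$ and to $\mu-\mu'$. It lets us replace the ratio by $f(\mu-\mu')^2/f(\mu)^2$, its value at $m=0$, with an integrated error that tends to zero.

By Eq.~\eqref{mass}, the levels $j>j_0$ contribute $O(2^{-\eta j_0/2})$ before and after this replacement, and the total mass is $\delta_{i1}$. Letting $r\to\infty$ and then $j_0\to\infty$ proves Eq.~\eqref{weak}.

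Each $A_n$ is an integral of shifts against a finite signed measure. By dominated convergence, each component of $\int\Psi_i\,d\nu_i^r$ therefore converges weakly to that of $\delta_{i1}\Psi_1(0)$. The $n$th components are $O(2^{-n})$ uniformly in $r$. Weak convergence thus holds in the direct sum of copies of $\mathcal H$ over $n$ and $i$.

By Mazur's lemma, a weak limit is a norm limit of finite convex combinations. So there is such a combination $\bar\nu$ for which
\[
\theta(T)^2=\sum_i\Big\|\delta_{i1}\Psi_1(0)-\int\Psi_i\,d\bar\nu_i\Big\|_*^2
\]
has integral at most $\zeta^2$. Neither $\bar\nu$ nor $\theta$ involves the probe $a$. Equation \eqref{vec} now gives Eq.~\eqref{mix}.

\section{Existence of the bound phase}\label{low}

We quote the Fr\"ohlich-Spencer theorem \cite{FS} in its zero-boundary form (Ref.~\cite{Wirth}, Proposition 8, expanded to second order in the test function). Let integer heights $n_x$ vanish outside a square $\Lambda$ and have weight $\exp[-\beta\,n(-\Delta)n/2]$. There is $\beta_0>0$, independent of $\Lambda$ and $a$, such that for $\beta<\beta_0$
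\[
{\rm Var}\Big(\sum_xa_xn_x\Big)\ge\frac{aG_\Lambda a}{2\beta},
\]
where $G_\Lambda$ is the Dirichlet Green function of the lattice Laplacian.

By Eq.~\eqref{hyp} there is $c>0$ with $aVa\ge c\,a(-\Delta)^{-1}a\ge c\,aG_\Lambda a$ for neutral $a$ in $\Lambda$. Replace $V$ by $cG_\Lambda$, and then drop the neutrality constraint on $q$. By Appendix \ref{replica}, both steps lower $\|a\|$. The resulting gas is dual to the heights above, with $\phi=2\pi n$ and $\beta=4\pi^2T/c$.

For small $T$ we let $\Lambda\uparrow\Z^2$ and obtain $\|a\|^2\ge(c/2T)\,a(-\Delta)^{-1}a$. Hence $\kappa(T)>0$, and $T_c>0$.

\end{document}
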